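\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CF}{\mathcal{F}}

\begin{document}

\title{Optimal explicit bounds on the coefficients of modular polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Write the height of the modular polynomial $\Phi_N$ as $6\psi(N)[\log N-2\lambda_N+b(N)]$. It was known that $-0.0351\le b(N)\le 7.6928$. We determine the best possible constants: over all $N\ge2$, the minimum of $b(N)$ is $1.4912\ldots$, attained only at $N=3$, and the maximum is $2.0578\ldots$, attained only at $N=23$. We also find the best constant in the corresponding upper bound for the mean height of Hecke points.

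{\flushleft
\textbf{Keywords:} Modular polynomials, Hecke points, Eisenstein series, heights.\\
\textbf{Mathematics Subject Classification:} 11F32, 11G05, 11G50.}

\section{Introduction}

The modular polynomial $\Phi_N\in\BZ[X,Y]$ is the equation relating the $j$-invariants at the two ends of a cyclic isogeny of degree $N$. It gives the classical plane model of $X_0(N)$, and algorithms that compute it need to know in advance how large its coefficients can be. This is measured by the \emph{height} $h(\Phi_N)$, the logarithm of the largest absolute value of a coefficient. Put
\[
\psi(N)=N\prod_{p\mid N}\Big(1+\frac1p\Big),\qquad
\lambda_N=\sum_{p^n\|N}\frac{p^n-1}{p^{n-1}(p^2-1)}\log p,
\]
and define $b(N)$ by
\[
h(\Phi_N)=6\psi(N)\big[\log N-2\lambda_N+b(N)\big].
\]

A theorem of Cohen Tretkoff \cite{Coh} amounts to saying that $b(N)$ is bounded. The normalisation by $\lambda_N$ comes from Autissier \cite{Aut} and Breuer--Pazuki \cite{BP}. For prime level $\ell$, Br\"oker and Sutherland \cite{BrSu} proved that $h(\Phi_\ell)\le6\ell\log\ell+16\ell+14\sqrt\ell\log\ell$. For general $N\geq 2$, a first explicit estimate of Pazuki \cite{Paz} was sharpened in \cite{BP} to $b(N)\le\log\log N+4.436$. Breuer, Gij\'on G\'omez and Pazuki \cite[Theorem 1.1]{BGP} then obtained
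\[
-0.0351\le b(N)\le 9.5387\qquad(N\ge1),
\]
and Zhang \cite{Zha} has recently lowered the upper constant to $7.6928$. By contrast, Sutherland's computations reported in \cite{BP} give $b(N)<2.1$ for $N\le400$.

We determine the optimal constant on each side.

\begin{thm}\label{main}
For every $N\ge2$,
\[
6\psi(N)\big[\log N-2\lambda_N+b_-\big]\le h(\Phi_N)\le6\psi(N)\big[\log N-2\lambda_N+b_+\big],
\]
where
\begin{align*}
b_-&=\tfrac1{24}\log(2^{45}3^35^9)-\tfrac12\log3=1.4912\ldots,\\
b_+&=\tfrac1{144}\log|\Phi_{23}(0,0)|-\tfrac{11}{12}\log23=2.0578\ldots.
\end{align*}
Equality holds on the left if and only if $N=3$, and on the right if and only if $N=23$.
\end{thm}

Since $\Phi_1=X-Y$ has $b(1)=0$, the optimal constants over all $N\ge1$ are $0$ and $b_+$.

As in \cite{BP,BGP}, we use Autissier's identities to reduce to the average of an $\mathrm{SL}_2(\BZ)$-invariant function over Hecke points. For the lower bound we also borrow from \cite{BGP} the specialisation at $j=0$. The new step is to bound the invariant function pointwise by a constant plus an incomplete Eisenstein series. The Hecke average of such a series is exactly a weighted sum, over the factorisations $N=ad$, of one fixed function of $a/d$. It therefore suffices to locate the ratios $a/d$ at which this function has the wrong sign, and to show that the other factorisations compensate for them.

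Section \ref{prelim} contains preliminaries. The upper bound is proved in Section \ref{upper} and the lower bound in Section \ref{lower}. The proofs involve the numerical evaluation of some explicit sums, whose values we tabulate. Besides $\Phi_3$, the only data we take from computations of modular polynomials are nine entries of \cite[Table 1]{BrSu}, all of level at most $47$.

In Section \ref{hecke} we apply the same estimates to Hecke points. Silverman's bound \cite{Sil} for their mean height was made explicit in \cite[Theorem 1.2(a)]{BGP}, with the constant $58.34$. We find the best constant here as well. Let $h_\infty$ be the absolute logarithmic Weil height.

\begin{thm}\label{heckethm}
For every elliptic curve $E$ over $\overline{\BQ}$ and every $N\ge2$,
\[
h_\infty(j_E)-\frac1{\psi(N)}\sum_{\substack{C\subset E\ \mathrm{cyclic}\\ \#C=N}}h_\infty(j_{E/C})\ge-6\log N+12\lambda_N-c_+,
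\]
where $c_+=\frac1{24}\log|\Phi_{23}(0,-1)|-\frac{11}2\log23=12.3471\ldots$. Equality holds when $N=23$ and $j_E=-1$.
\end{thm}

\section{Preliminaries}\label{prelim}

Throughout, $N\ge2$, $\psi=\psi(N)$ and $\Lambda_N=\log N-2\lambda_N$. The polynomial $\Phi_N$ is symmetric, and monic of degree $\psi$ in each variable. We write $t^+=\max(t,0)$ and $\log^+t=\log\max(t,1)$. Let $\Gamma=\mathrm{PSL}_2(\BZ)$, let $\Gamma_\infty$ be its subgroup of translations, let $\CF$ be the usual fundamental domain in the upper half-plane $\BH$, and let $\rho=e^{i\pi/3}$. For $\tau\in\BH$ put $y=\Im\tau$, $q=e^{2\pi i\tau}$, and
\[
E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad \Delta=q\prod_{n\ge1}(1-q^n)^{24},\qquad j=E_4^3/\Delta.
\]
The product gives $|\Delta|\le1.11|q|$ for $y\ge\sqrt3/2$. Since $E_4$ has positive coefficients and $(E_4(i)-1)e^{2\pi}<244.06$, we have $|E_4-1|\le244.06|q|$ for $y\ge1$. Setting $z(y)=244.5e^{-2\pi y}$, we deduce
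\begin{equation}\label{qbounds}
(1-z(y))^3\le|E_4|^3\le|E_4|^3+|\Delta|\le(1+z(y))^3\qquad(y\ge1).
\end{equation}

Let $C_N$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=N$, $0\le b<d$ and $\gcd(a,b,d)=1$, and put $\tau_\gamma=(a\tau+b)/d$. Then $\#C_N=\psi$ and
\[
\Phi_N(X,j(\tau))=\prod_{\gamma\in C_N}\big(X-j(\tau_\gamma)\big).
\]
By \cite[Lemmes 2.2 and 2.3]{Aut}, we have $\prod_\gamma|\Delta(\tau_\gamma)|=|\Delta(\tau)|^\psi$ and $\sum_\gamma\log(d/a)=\psi\Lambda_N$. Hence the $\Gamma$-invariant function $u(\tau)=-\log(|\Delta(\tau)|y^6)$ satisfies
\begin{equation}\label{aut}
\sum_{\gamma\in C_N}u(\tau_\gamma)=\psi\big(6\Lambda_N+u(\tau)\big).
\end{equation}
The product formula for $\Delta$ gives $u(\rho)=6.20111\ldots$. The function $u$ is studied in detail near $\rho$ in \cite{BMR}. The following estimate is enough for us.

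\begin{lemma}\label{disc}
Every $Y\in\BC$ with $|Y|\le1$ equals $j(\tau)$ for some $\tau$ at hyperbolic distance less than $0.04$ from $\rho$, and $u(\tau)<6.2032$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $j(\tau)=Y$, $y\ge\sqrt3/2$ and $0\le\Re\tau\le1$. Put $q_0=-e^{-\pi\sqrt3}$ and $t=2\pi i(\tau-\rho)$, so that $q=q_0e^t$. The function $E_4$ vanishes at $q_0$, and $|dE_4/dq-240|<19.2$ on the disc $|q|\le|q_0|$. Thus
\[
220.8\,|q-q_0|\le|E_4|\le|\Delta|^{1/3}\le(1.11|q_0|)^{1/3}.
\]
This gives $|e^t-1|<0.1765$, so $|t|<0.1942$ and $|\tau-\rho|<0.03091$. The hyperbolic distance is at most $2|\tau-\rho|/\sqrt3<0.04$.

Next, $u=2\pi y-6\log y+\Re H(t)$ with $H(t)=24\sum_{n\ge1}\sigma_1(n)q_0^ne^{nt}/n$. The function $u$ is invariant under a hyperbolic rotation of order $3$ about $\rho$, and its Euclidean Laplacian at $\rho$ is $8$. Its Taylor polynomial of degree two at $\rho$ is therefore $u(\rho)+2|\tau-\rho|^2$. The remainder coming from $-6\log y$ is non-positive, and $|H'''|<0.11$ for $\Re t\le0$. Hence
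\[
u(\tau)<6.20112+2(0.03091)^2+0.11(0.1942)^3/6<6.2032.\qedhere
\]
\end{proof}

We write $[A,B,C]$ for the quadratic form $AX^2+BXY+CY^2$. The next fact is classical.

\begin{lemma}\label{forms}
Let $[A,B,C]$ be primitive and positive definite, of discriminant $-3N^2$. There are at least three $\gamma\in C_N$ for which $\rho_\gamma$ is $\Gamma$-equivalent to $(-B+iN\sqrt3)/(2A)$.
\end{lemma}

\begin{proof}
The lattice $\mathfrak a$ of this point is an invertible ideal of the order $\mathcal O$ of conductor $N$ in $\BZ[\rho]$. As $\BZ[\rho]$ is principal, we may scale $\mathfrak a$ so that $\mathfrak a\BZ[\rho]=\BZ[\rho]$. As $\mathfrak a$ is locally principal, $\BZ[\rho]/\mathfrak a\simeq\BZ[\rho]/\mathcal O\simeq\BZ/N\BZ$. The lattices $\mathfrak a,\rho\mathfrak a,\rho^2\mathfrak a$ are distinct because $\rho,\rho^2\notin\mathcal O$, and each is $\BZ(a\rho+b)+\BZ d$ for some matrix in $C_N$.
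\end{proof}

For a function $g$ on $\BR$ that vanishes near $-\infty$, consider the incomplete Eisenstein series
\[
\mathcal E_g(\tau)=\sum_{\eta\in\Gamma_\infty\backslash\Gamma}g(\log\Im\eta\tau).
\]
For a factorisation $N=ad$, put $r=\gcd(a,d)$. When $d\le a$ we call $a/d$ its \emph{ratio}, and we give it the weight
\[
w_d=\frac{\varphi(r)}r\quad\text{if }d<a,\qquad w_d=\frac{\varphi(r)}{2r}\quad\text{if }d=a.
\]
Part (a) below is the usual computation which shows that Eisenstein series are Hecke eigenfunctions.

\begin{lemma}\label{unfold}
\begin{enumerate}
\item[(a)] For every $\tau\in\BH$,
\[
\sum_{\gamma\in C_N}\mathcal E_g(\tau_\gamma)=\sum_{ad=N}\frac{d\varphi(r)}r\sum_{\eta\in\Gamma_\infty\backslash\Gamma}g\Big(\log\frac ad+\log\Im\eta\tau\Big).
\]
\item[(b)] Let $A$ be a function vanishing on $(0,1]$, let $B\in\BR$ and put $D(x)=A(x)-B(x+1)$. Then
\[
\sum_{ad=N}\frac{d\varphi(r)}rA\Big(\frac ad\Big)=B\psi+\sum_{d\mid N,\ d\le\sqrt N}w_d\,d\,D\Big(\frac N{d^2}\Big).
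\]
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of (a) is the sum of $g(\log\Im M\tau)$ over primitive integer matrices $M$ of determinant $N$, modulo sign and left multiplication by $\Gamma_\infty$. Let $d$ be the gcd of the bottom row of $M$. That row is $d$ times the bottom row of a unique class $\eta$. With a representative of $\eta$ fixed, $M=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\eta$, where $b$ is determined modulo $d$ and is coprime to $r$. There are $d\varphi(r)/r$ such $b$, and $\Im M\tau=\frac ad\Im\eta\tau$.

For (b), pair $d$ with $a$ in $\psi=\sum_{ad=N}d\varphi(r)/r$ to get $\psi=\sum_{d\le a}w_d(a+d)$.
\end{proof}

Let $6\nu(n)$ be the number of coprime pairs $(c,d)$ with $c^2+cd+d^2=n$. Thus $\nu(n)=2^k$ if $n$ or $n/3$ is a product of positive powers of $k\geq 0$ distinct primes congruent to $1$ modulo $3$, and $\nu(n)=0$ otherwise. We have $\Im\eta\rho=\sqrt3/(2n)$ for exactly $3\nu(n)$ classes $\eta$. So at $\tau=\rho$ the inner sum in Lemma \ref{unfold}(a) is $A_g(a/d)$, where
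\[
A_g(x)=3\sum_{n\ge1}\nu(n)\,g\Big(\log\frac{\sqrt3\,x}{2n}\Big).
\]
We control these sums through
\[
L(T)=\sum_{n\ge1}\nu(n)\log^+\frac Tn=\kappa T+R(T),\qquad\kappa=\frac2{\sqrt3\,\pi}=0.367552\ldots.
\]

\begin{lemma}\label{lattice}
\begin{enumerate}
\item[(a)] $R(T)\le0.85+0.005\,T$ for $0<T\le1200$, and $R(T)\ge1$ for $49\le T\le1200$.
\item[(b)] $|R(T)|\le0.85+0.0075\,T$ for $T\ge1200$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a finite check, trivial for $T<1$. Put $P=\sum_{n\le T}\nu(n)$ and $S=\sum_{n\le T}\nu(n)\log n$. Between consecutive points of the support of $\nu$, both are constant and $R(T)=P\log T-S-\kappa T$ is concave. On such an interval $R$ is smallest at an endpoint, and
\[
R(T)-0.005\,T\le P\log\frac P{\kappa+0.005}-P-S.
\]
For $T\le1200$, the largest value of the right side is $0.8438\ldots$, at $P=26$, $S=83.53846\ldots$. The smallest endpoint value of $R$ on $[49,1200]$ is $R(49)=1.005\ldots$. Some checkpoints, with $R$ given to within $0.01$, are
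\[
\begin{array}{c|ccccccccc}
T&49&91&169&217&349&403&637&961&1200\\\hline
P&20&34&64&80&130&150&236&354&438\\
R&1.01&1.02&1.60&1.27&1.92&1.64&1.67&2.30&2.01
\end{array}
\]

(b) We first count all lattice points by a formula of Hardy--Vorono\"i type. Put $L_0(T)=\frac16\sum_{0\ne v\in\BZ[\rho]}\log^+(T/|v|^2)$ and $V=\sqrt3/2$. Let $G$ be the $\BZ[\rho]$-periodic function on $\BC$ with mean zero and Laplacian $2\pi/V-2\pi\sum_v\delta_v$. Denote by $-3\omega(T)$ its mean on the circle of radius $\sqrt T$ about $0$. Jensen's formula gives
\[
L_0(T)=\kappa_0T-\tfrac16\log T-c_0+\omega(T),\qquad \kappa_0=\frac\pi{6V}=\zeta(2)\kappa,
\]
for a constant $c_0$. At a non-zero point $\xi$ of the dual lattice, $G$ has Fourier coefficient $1/(2\pi V|\xi|^2)$. The dual lattice is a rotation of $V^{-1}\BZ[\rho]$. Using $|J_0(t)|\le\sqrt{2/(\pi t)}$ and $\zeta_{\BQ(\rho)}(5/4)<3.03$, we find
\[
|\omega(T)|=\bigg|\sum_{\xi\ne0}\frac{J_0(2\pi|\xi|\sqrt T)}{6\pi V|\xi|^2}\bigg|\le\frac{V^{3/2}\zeta_{\BQ(\rho)}(5/4)}{\pi^2}\,T^{-1/4}<\tfrac14T^{-1/4}.
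\]
Since $L_0(1)=0$, this also shows that $|\kappa_0-c_0|<\frac14$.

Now put $U=\sqrt T$ and $M(t)=\sum_{k\le t}\mu(k)$. M\"obius inversion gives $L(T)=\sum_{k\le U}\mu(k)L_0(T/k^2)$, and partial summation turns this into
\begin{equation}\label{Rformula}
R(T)=(\kappa_0-c_0)M(U)-\frac13\int_1^UM(t)\frac{dt}t-2\kappa_0T\int_U^\infty M(t)\frac{dt}{t^3}+\sum_{k\le U}\mu(k)\,\omega\Big(\frac T{k^2}\Big).
\end{equation}
It is known that $|M(t)|\le0.571\sqrt t$ for $33\le t\le10^{12}$ (see \cite{Dre}, and \cite{Hur} for a longer range). For $t>10^{12}$ we use $|M(t)|\le t$. Directly, $\int_1^{33}M(t)\,dt/t=-3.39\ldots$. For $U\ge33$, the first three terms of \eqref{Rformula} thus have total absolute value at most
\[
0.571\Big(\frac14+\frac23+\frac{4\kappa_0}3\Big)\sqrt U+\frac{3.4-1.142\sqrt{33}}3+2\cdot10^{-12}T\le\sqrt U-1+2\cdot10^{-12}T.
\]
We have $\frac23K^{3/2}-\sqrt K\le\sum_{k\le K}\sqrt k\le\frac23K^{3/2}+\frac12\sqrt K$. Applied with $K=U$ and $K=U/4$, this bounds the last term of \eqref{Rformula} by
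\[
\frac1{4\sqrt U}\sum_{k\le U,\ 4\nmid k}\sqrt k\le\frac U8+\frac38.
\]
So $|R(T)|\le U/8+\sqrt U-0.6+2\cdot10^{-12}U^2$, which is less than $0.85+0.0075\,U^2$ when $U^2\ge1200$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{main}}\label{upper}

\subsection{Strategy of proof}

Let $\|\Phi_N\|$ be the maximum of $|\Phi_N(X,Y)|$ for $|X|,|Y|\le1$. Cauchy's inequality gives $h(\Phi_N)\le\log\|\Phi_N\|$. Most of this section is devoted to the following statement. We will see in \S\ref{final} that $12.3469<6b_+$.

\begin{prop}\label{sup}
If $N\ge2$ is not a prime in the interval $[13,47]$, then
\[
\log\|\Phi_N\|<\psi\,(6\Lambda_N+12.3469).
\]
\end{prop}

Fix $|X|,|Y|\le1$ and write $Y=j(\tau)$ as in Lemma \ref{disc}. Consider the $\Gamma$-invariant function
\[
\phi=\log(1+|j|)-u=6\log y+\log\big(|E_4|^3+|\Delta|\big).
\]
By \eqref{aut} and Lemma \ref{disc},
\begin{equation}\label{start}
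\log|\Phi_N(X,Y)|\le\psi\,(6\Lambda_N+6.2032)+\sum_{\gamma\in C_N}\phi(\tau_\gamma).
\end{equation}

Put $f(s)=0$ for $s\le0$, and
\[
f(s)=\big(6s+3\log(1+z(e^s))-1.129\big)^+\qquad(s\ge0).
\]
With $v=2\pi e^s$ and $p=z(e^s)/(1+z(e^s))<0.314$, the expression in brackets has derivative $6-3pv$ and second derivative $3pv((1-p)v-1)>0$. At $s=0$ it is negative and has positive derivative. So $f$ is convex and non-decreasing on $\BR$, with slope less than $6$. We claim that
\begin{equation}\label{majorant}
\phi\le1.129+\mathcal E_f\quad\text{on }\BH.
\end{equation}
It suffices to check this on $\CF$. For $y\ge1$ it follows from \eqref{qbounds} and $\mathcal E_f\ge f(\log y)$. For $y<1$ we use the bound $|E_4|^3<e^{1.1266}$ on $\CF$ from \cite[Lemma 2.3]{BGP}, which gives $\phi<\log(e^{1.1266}+0.005)<1.129$.

Next we move from $\tau$ to $\rho$. Put $\delta=0.04$ and $\tilde f(s)=\frac12(f(s-\delta)+f(s+\delta))$. Let $F(s)=\sum_ic_i(s-s_i)^+$, with the data below; the last row is rounded up.
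\[
\begin{array}{c|ccccccc}
s_i&-0.04&0.06&0.16&0.26&0.36&0.46&0.66\\\hline
c_i&0.56&1.61&1.55&1.08&0.64&0.40&0.16\\
F(s_i)&0&0.056&0.273&0.645&1.125&1.669&2.837\\
\tilde f(s_i)&0&0.0557&0.2721&0.6445&1.1246&1.6682&2.8353
\end{array}
\]
Since $\tilde f$ is convex with slope less than $6=\sum c_i$, we have $\tilde f\le F$ on $\BR$.

\begin{lemma}\label{move}
For all $x>0$, we have $\sum_{\eta\in\Gamma_\infty\backslash\Gamma}f(\log x+\log\Im\eta\tau)\le A_F(x)$.
\end{lemma}

\begin{proof}
Put $\epsilon_\eta=\log\Im\eta\tau-\log\Im\eta\rho$. Then $|\epsilon_\eta|\le\delta$, because $\log\Im$ is $1$-Lipschitz for the hyperbolic metric. In the coordinate $\zeta=(\tau-\rho)/(\tau-\bar\rho)$, the quotient $e^{\epsilon_\eta}$ is a Poisson kernel $(1-|\zeta|^2)/|1-\xi_\eta\zeta|^2$ with $|\xi_\eta|=1$. The stabiliser of $\rho$ permutes the classes $\eta$ in orbits of length $3$. On an orbit, $\Im\eta\rho$ is constant and $\xi_\eta$ is multiplied by the cube roots of unity. The product of the three values $e^{\epsilon_\eta}$ is thus
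\[
\frac{(1-|\zeta|^2)^3}{|1-\xi_\eta^3\zeta^3|^2}\le1,
\]
so $\sum\epsilon_\eta\le0$ on each orbit. By convexity, with $s=\log x+\log\Im\eta\rho$,
\[
f(s+\epsilon_\eta)\le\tilde f(s)+\frac{\epsilon_\eta}{2\delta}\big(f(s+\delta)-f(s-\delta)\big).
\]
Sum over each orbit, and use that $f$ is non-decreasing and $\tilde f\le F$.
\end{proof}

The function $A_F$ vanishes on $(0,1]$. Define
\[
D(x)=A_F(x)-5.0147(x+1),\qquad W(x)=\frac{D(x)}{\sqrt x},\qquad
\Sigma_N=\sum_{d\mid N,\ d\le\sqrt N}w_d\,W\Big(\frac N{d^2}\Big).
\]
Since $6.2032+1.129+5.0147=12.3469$, combining \eqref{start}, \eqref{majorant} and Lemmas \ref{unfold} and \ref{move} gives
\begin{equation}\label{key}
\log|\Phi_N(X,Y)|\le\psi\,(6\Lambda_N+12.3469)+\sqrt N\,\Sigma_N.
\end{equation}
We want to show that $\Sigma_N<0$.

\begin{lemma}\label{W}
\begin{enumerate}
\item[(a)] $D(x)\le10.29-0.1418x$ for $1\le x\le1331$, and $D(x)\le10.29-0.1091x$ for all $x\ge1$.
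\item[(b)] $W(1)<-10$, $W<-3.3$ on $[1,3]$, and $W\le-0.52$ on $[3,8.5]\cup\{9.5\}$.
\item[(c)] $W<0.5$ on $[11,23]$, $W<0.4$ on $[23,29]$, and $W<0.52$ on $[29,52]$.
\item[(d)] $W<0$ on $[1,11]$ and on $[52,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{AF}
A_F(x)=3\sum_ic_iL(T_i),\qquad T_i=\tfrac{\sqrt3}2e^{-s_i}x.
\end{equation}
Here $T_i\le0.9014x$, $3\sum c_iT_i\le13.0797x$ and $3\sum c_i=18$. So (a) follows from Lemma \ref{lattice}. It implies (d) for $x\ge73$.

Evaluating \eqref{AF} gives the following values, rounded up.
\[
\begin{array}{c|cccccccc}
x&1&2&3&5&6&7&8.5&9.5\\
W(x)&-10.02&-5.99&-3.60&-1.60&-0.91&-0.66&-0.68&-0.52\\\hline
x&11&14&16&18.5&23&26&29&32\\
W(x)&-0.08&0.34&0.28&0.32&0.21&0.20&0.34&0.46\\\hline
x&35&38&42&46&52&58&65&73\\
W(x)&0.48&0.41&0.26&0.08&-0.07&-0.10&-0.10&-0.14
\end{array}
\]
For consecutive nodes $\alpha<\beta$, put
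\[
e_0=0.64\,\beta\log^2(\beta/\alpha),\qquad c=\max\big(W(\alpha),W(\beta)\big)+e_0/\sqrt\alpha.
\]
In each case $c<0.52$. We claim that $W\le c$ on $[\alpha,\beta]$. Indeed, $A_F(e^s)$ is convex, so on $[\log\alpha,\log\beta]$ the function $D(e^s)-ce^{s/2}$ has distributional second derivative at least $-5.0147\beta-0.13\sqrt\beta\ge-5.12\beta$. It therefore exceeds the larger of its two endpoint values by at most $e_0$, and those values are at most $-e_0$. This proves the claim. The values of $c$ given by the table yield (b), (c) and the rest of (d).
\end{proof}

Call a divisor $d$ of $N$ \emph{bad} if $11<N/d^2<52$. By Lemma \ref{W}, a bad divisor contributes less than $0.52$ to $\Sigma_N$, and every other term is negative.

\subsection{Large $N$}

\begin{lemma}\label{large}
If $N\ge112$, then $\Sigma_N<0$.
\end{lemma}

\begin{proof}
The bad divisors lie between $\sqrt{N/52}$ and $\sqrt{N/11}$, so there are at most $0.163\sqrt N+1$ of them. Keeping only these and $d=1$, we get
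\[
\sqrt N\,\Sigma_N\le D(N)+0.085N+0.52\sqrt N.
\]
The right side is negative for $397\le N\le1331$ by the first bound of Lemma \ref{W}(a), and for $N>1331$ by the second.

Let $112\le N\le396$. Only $2,3,4,5$ can be bad. If both $2$ and $3$ are bad, then $6\mid N$, $3<N/36<6$ and $w_6=w_2w_3$. The divisors $2,3,6$ then contribute at most $0.52(w_2+w_3-w_2w_3)\le0.52$ together. So in every case the terms with $d\in\{2,3,6\}$ total at most $0.52$. The divisor $4$ can be bad only if $N\ge177$, and $5$ only if $N\ge276$. On the other hand, Lemma \ref{W}(a) gives $W(N)<-0.52$ for $N\ge112$, $W(N)<-1.04$ for $N\ge177$, and $W(N)<-1.56$ for $N\ge276$.
\end{proof}

\subsection{Small $N$}

\begin{lemma}\label{small}
Let $2\le N\le111$. Then $\Sigma_N<0$, unless $N$ is a prime in $[13,47]$ or belongs to
\[
\mathcal N=\{46,58,62,74,82,86,94\}.
\]
\end{lemma}

\begin{proof}
The bad divisors are $1$ for $12\le N\le51$, $2$ for even $N\ge46$, and $3$ for $N\in\{102,105,108,111\}$. So there are at most two, and we may assume there is at least one.

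Suppose $N$ has a factorisation of ratio at most $3$. Since $r\le10$, we have $\varphi(r)/r\ge\frac13$. By Lemma \ref{W}(b), this factorisation contributes less than $-1.1$, which outweighs two bad divisors.

Apart from the stated exceptions, this leaves $N=106$, $N=111$ and
\[
N=14,\ 22,\ 26,\ 33,\ 34,\ 38,\ 39,\ 51,\ 52,\ 68,\ 76,\ 92.
\]
Each number in this list has exactly one bad divisor, and a coprime factorisation with ratio in $[3,8.5]\cup\{9.5\}$, which contributes at most $-0.52$. Finally, Lemma \ref{W}(a) and (c) give $\Sigma_{106}<-0.46+0.4$ and $\Sigma_{111}<-0.51+0.5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sup}]
By \eqref{key} and Lemmas \ref{large} and \ref{small}, only $N\in\mathcal N$ remains. For these $N$, Lemma \ref{W} and the value $W(46)\le0.08$ give
\[
\sqrt N\,\Sigma_N<D(N)+0.5\sqrt N<4.1.
\]
We recover this amount from Hecke points at which \eqref{majorant} is wasteful. The following forms are reduced and primitive, of discriminant $-3N^2$.
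\[
\begin{array}{c|c||c|c}
N&\text{forms}&N&\text{forms}\\\hline
46&[39,\pm36,49]&82&[73,\pm66,84]\\
58&[52,\pm42,57]&86&[76,\pm74,91]\\
62&[49,\pm40,67]&94&[84,\pm78,97]\\
74&[67,\pm56,73]&&
\end{array}
\]
Their roots $x_0+iy_0$ satisfy $0.4\le|x_0|\le0.5$ and $0.95\le y_0\le1.1$, and the two signs give inequivalent points. Each $\gamma$ is an isometry of $\BH$. So by Lemma \ref{forms}, at least six of the $\tau_\gamma$ are equivalent to a point $x+iy$ within hyperbolic distance $0.04$ of one of these roots.

At such a point, $0.912\le y\le1.145$ and $|x-x_0|\le0.045$. Hence $\cos2\pi x\le-0.61$, and $t=240|q|$ lies in $[0.18,0.78]$. It follows that
\[
|E_4|\le\sqrt{1-1.22t+t^2}+0.024<0.926,\qquad|E_4|^3+|\Delta|<0.8,
\]
so $\phi<6\log y-0.22$. On the other hand,
\[
1.129+\mathcal E_f\ge1.129+f(\log y)\ge6\log y+3\log(1+z(1.145))>6\log y+0.5.
\]
We may therefore subtract $6\cdot0.72=4.32$ from the right side of \eqref{key}, and $4.32>4.1$.
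\end{proof}

\subsection{Final steps of the proof}\label{final}

We first treat $N=23$. The reduced primitive forms of discriminant $-3\cdot23^2$ are listed below. The values of $\log|j|$ at their roots come from the $q$-expansions, and are given to within $10^{-5}$.
\[
\begin{array}{c|ccccc}
\text{form}&[1,1,397]&[3,3,133]&[7,\pm3,57]&[13,\pm5,31]&[19,\pm3,21]\\\hline
\log|j|&125.15216&41.71739&17.87888&9.64474&7.41038
\end{array}
\]
By Lemma \ref{forms}, these eight classes, each taken three times, account for all $24$ points $\rho_\gamma$. Thus $\log|\Phi_{23}(0,0)|=710.212\ldots$ and
\begin{equation}\label{bplus}
12.34695<6b_+<12.34699.
\end{equation}

\begin{lemma}\label{23}
We have $h(\Phi_{23})=\log|\Phi_{23}(0,0)|$, that is, $b(23)=b_+$.
\end{lemma}

\begin{proof}
By \eqref{qbounds} and $|\Delta|\le1.11|q|$, we have $|j|>77$ for $y\ge1$ and $|j|>8500$ for $y\ge1.47$. Let $|Y|\le1$. By Lemma \ref{disc} and the table, six roots of $\Phi_{23}(X,Y)$ are values of $j$ at points with $y>1$, and the other eighteen at points with $y>1.47$. As $6/77+18/8500<0.081$, we get
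\[
|\Phi_{23}(X,Y)|\le e^{0.081}|\Phi_{23}(0,Y)|\qquad(|X|,|Y|\le1).
\]
Using this twice, together with the symmetry of $\Phi_{23}$, gives $\|\Phi_{23}\|\le e^{0.162}|\Phi_{23}(0,0)|$. By Parseval's identity, the squares of the coefficients sum to less than $2\Phi_{23}(0,0)^2$. So the constant coefficient is the largest.
\end{proof}

For the other primes in $[13,47]$, we read from \cite[Table 1]{BrSu} the number $k$ of binary digits of the largest coefficient. Then $h(\Phi_N)<k\log2$, which gives the last row below.
\begin{equation}\label{primes}
\begin{array}{c|ccccccccc}
N&13&17&19&29&31&37&41&43&47\\\hline
k&496&705&796&1348&1440&1767&2012&2122&2376\\
b(N)<&1.895&2.007&1.948&2.049&1.980&1.952&1.998&1.982&2.029
\end{array}
\end{equation}
For every remaining $N\ge2$, Proposition \ref{sup} and \eqref{bplus} give $6b(N)<12.3469<6b_+$. So $b(N)<b_+$ for all $N\ne23$. \qed

\section{Proof of the lower bound in Theorem \ref{main}}\label{lower}

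The largest coefficient of $\Phi_3$ is that of $X$, namely $1855425871872\cdot10^9=2^{45}3^35^9$. So $b(3)=b_-$, and $6b_-<8.948$. We show that $6b(N)>8.95$ for all other $N\ge2$.

By Landau's inequality, the Mahler measure of a polynomial is at most the Euclidean norm of its coefficient vector. Apply this to $\Phi_N(X,0)$, and use \eqref{aut} and $\psi+1\le N^2$. With $\phi^-=\log^+|j|-u$, we obtain
\begin{equation}\label{lowstart}
h(\Phi_N)+\log N\ge\sum_{\gamma\in C_N}\log^+|j(\rho_\gamma)|=\psi\big(6\Lambda_N+u(\rho)\big)+\sum_{\gamma\in C_N}\phi^-(\rho_\gamma).
\end{equation}
Where $|j|\le1$, Lemma \ref{disc} gives $\phi^->-6.21$. Where $|j|>1$, the function $\phi^-=3\log|E_4|+6\log y$ is superharmonic, and it tends to $+\infty$ at the cusp. By the minimum principle, $\phi^->-6.21$ everywhere. Put $g(s)=0$ for $s\le0$ and
\[
g(s)=6.21+6s+3\log(1-z(e^s))\qquad(s>0).
\]
For any $\tau$, at most one class $\eta$ has $\Im\eta\tau>1$. So \eqref{qbounds} gives $\phi^-\ge-6.21+\mathcal E_g$ on $\BH$. Define
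\[
D^-(x)=A_g(x)-8.96(x+1),\qquad\Sigma_N^-=\sum_{d\mid N,\ d\le\sqrt N}w_d\,d\,D^-\Big(\frac N{d^2}\Big).
\]
Since $u(\rho)-6.21+8.96>8.95$, Lemma \ref{unfold} and \eqref{lowstart} give
\[
h(\Phi_N)>\psi\,(6\Lambda_N+8.95)+\Sigma_N^--\log N.
\]
It remains to prove that $\Sigma_N^-\ge\log N$ for $N\ne3$. Put $x_n=2n/\sqrt3$, so that $x_1=1.154\ldots$ and $x_3=3.464\ldots$.

\begin{lemma}\label{Dminus}
\begin{enumerate}
\item[(a)] $D^-(x)=-8.96(x+1)$ on $[1,x_1]$, $D^-\ge-6.17$ on $(x_1,1.47)$, and $D^-\ge-1.6$ on $(2.9,x_3]$. Elsewhere on $[1,\infty)$ we have $D^->0$.
\item[(b)] $D^-(2)>1.5$, $D^-(4)>15$, $D^-\ge6$ on $[5,8]$, and $D^-\ge25$ on $[9,15]$. Also $D^-(x)\ge\max(41,1.8x)$ on $[16,56]$, and $D^-(56)\ge154$.
\item[(c)] $D^-(x)\ge1.5x+16$ for $x_{49}\le x\le x_{1200}$, and $D^-(x)\ge0.98x-114$ for $x\ge x_{1200}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$, the function $g(s)-6s$ is positive, increasing and concave, and it exceeds $6.09$ at $s=0.35$. Hence $g(s)\ge23.4s^+-17.4(s-0.35)^+$ for all $s$. With $T=\sqrt3x/2$ and $T'=e^{-0.35}T$, this gives
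\[
A_g(x)\ge70.2L(T)-52.2L(T')\ge10.636x+70.2R(T)-52.2R(T').
\]
Part (c) now follows from Lemma \ref{lattice}.

The function $g(\log y)$ is concave for $y>1$. So $D^-$ is left-continuous and concave between consecutive points $x_n$ with $\nu(n)\ne0$. At $x_n$ it jumps up by $3\nu(n)g(0^+)>13.14\,\nu(n)$. Its values at these points, rounded down, are
\[
\begin{array}{c|ccccccccccc}
n&1&3&7&13&19&21&31&37&39&43&49\\\hline
D^-(x_n)&-19.31&-1.6&6.1&25.8&41&67&76&87&111&135&154
\end{array}
\]
In addition, $D^-(1.47)>0.07$, $D^-(2)>1.59$, $D^-(2.9)>0.25$ and $D^-(4)>15.7$. Parts (a) and (b) follow by concavity, using (c) for $x\ge x_{49}$.
\end{proof}

Let $Z_N$ be the sum of the absolute values of the negative terms of $\Sigma^-_N$.

\begin{lemma}\label{Z}
We have $Z_N\le0.33N+19\sqrt N$. If $N<400$, then $Z_N\le19\sqrt N$, and the constant $19$ may be replaced by $10$ if $N$ is a square, and by $6.7$ if $N$ has no factorisation of ratio at most $x_1$.
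\end{lemma}

\begin{proof}
A factorisation of ratio $x$ has $d=\sqrt{N/x}$. On the three intervals of Lemma \ref{Dminus}(a), its term is therefore at least $-17.97\sqrt N$, $-5.75\sqrt N$ and $-0.94\sqrt N$ respectively. If $x=1$, the term is exactly $-8.96\,\varphi(\sqrt N)$.

A factorisation with $d\le a$ is determined by the integer $a+d=\sqrt N(x^{1/2}+x^{-1/2})\ge2\sqrt N$. So at most $\lfloor0.0052\sqrt N\rfloor+1$ factorisations have $x\le x_1$, and at most $\lfloor0.0373\sqrt N\rfloor+1$ have $x<1.47$. Counting the possible values of $d$ shows that at most $\lfloor0.05\sqrt N\rfloor+1$ have $2.9<x\le x_3$. Thus
\[
\frac{Z_N}{\sqrt N}\le12.22\,(0.0052\sqrt N+1)+5.75\,(0.0373\sqrt N+1)+0.94\,(0.05\sqrt N+1),
\]
which gives the first assertion. If $N<400$, at most one factorisation has $x<1.47$ and at most one has $2.9<x\le x_3$. This gives the others.
\end{proof}

For $N\ne3$ we have $D^-(N)>0$, so $\Sigma_N^-\ge D^-(N)-Z_N$. We conclude with Lemmas \ref{Dminus} and \ref{Z}, noting that $x_{49}=56.5\ldots$ and $x_{1200}=1385.6\ldots$. In each row below, the lower bound for $D^-(N)$ exceeds the upper bound for $Z_N$ by more than $\log N$.
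\[
\begin{array}{l|c|c}
\text{level}&D^-(N)\ge&Z_N\le\\\hline
N\ge1386&0.98N-114&0.33N+19\sqrt N\\
400\le N\le1385&1.5N+16&0.33N+19\sqrt N\\
150\le N\le399&1.5N+16&19\sqrt N\\
57\le N\le149,\ N\ne72,90,110,132&1.5N+16&10\sqrt N\\
N=56&154&134.4\\
17\le N\le55,\ N\text{ not a square}&1.8N&6.7\sqrt N\\
N=16,25,36,49&1.8N&8.96\,\varphi(\sqrt N)\\
9\le N\le15&25&20.2\\
5\le N\le8&6&0\\
N=4&15&8.96\\
N=2&1.5&0
\end{array}
\]
Here we used that the only non-squares below $150$ with a factorisation of ratio at most $x_1$ are $56,72,90,110,132$. For $N\le16$ and $N=25,36,49,56$, the bound on $Z_N$ comes from listing the factorisations and applying Lemma \ref{Dminus}(a).

The remaining levels are $N=d(d+1)$ with $8\le d\le11$. Their only negative term is $-8.96(2d+1)$. The divisors $1$ and $2$ together contribute at least $1.5N+16+41$. So $\Sigma_N^->12>\log N$ in these four cases too. Theorem \ref{main} is proved. \qed

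\section{Optimal Hecke points estimates}\label{hecke}

For $Y\in\BC$, let $m_N(Y)$ be the logarithmic Mahler measure of the polynomial $\Phi_N(X,Y)$ in $X$. It is the sum of $\log^+|\cdot|$ over the roots.

\begin{prop}\label{mahler}
For all $N\ge2$ and $Y\in\BC$,
\[
m_N(Y)\le\psi\,\big(6\Lambda_N+c_++\log^+|Y|\big),
\]
with equality for $N=23$ and $Y=-1$.
\end{prop}

\begin{proof}
The function $m_N$ is the mean of $\log|\Phi_N(X,Y)|$ over $|X|=1$. It is continuous and subharmonic, and $m_N(Y)-\psi\log^+|Y|$ is bounded above. By the maximum principle, inside and outside the unit circle, we may assume that $|Y|=1$.

Let $N=23$. By the proof of Lemma \ref{23}, all roots of $\Phi_{23}(X,Y)$ lie outside the unit disc, so $m_{23}(Y)=\log|\Phi_{23}(0,Y)|$. The numbers $p_k=\sum_\gamma j(\rho_\gamma)^{-k}$ are real, and
\[
m_{23}(e^{i\theta})=\log|\Phi_{23}(0,0)|-\sum_{k\ge1}\frac{p_k}k\cos k\theta.
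\]
The forms $[19,\pm3,21]$ give $j\approx1643\pm180i$, the forms $[13,\pm5,31]$ give $j\approx6128\pm14172i$, and the others give $|j|>5\cdot10^7$. Hence $0.0037<p_1<0.0038$ and $|p_k|\le24\cdot1600^{-k}$. For $0\le\theta\le\pi$, the derivative in $\theta$ is at least $(p_1-\sum_{k\ge2}k|p_k|)\sin\theta\ge0$. So the maximum on the circle is at $Y=-1$, where it equals $24(6\Lambda_{23}+c_+)$ by the definition of $c_+$. With \eqref{bplus}, this also gives $c_+=12.3471\ldots$.

If $N$ is not a prime in $[13,47]$, use $m_N(Y)\le\log\|\Phi_N\|$ and Proposition \ref{sup}. For the primes in \eqref{primes} other than $29$, Landau's inequality gives $m_N(Y)\le h(\Phi_N)+\frac32\log(\psi+1)<\psi(6\Lambda_N+12.3)$.

Finally let $N=29$. Apply Lemma \ref{unfold}(a) at $\rho$ to the indicator function of $[\log1.19,\infty)$. Since $3\sum_{n\le21}\nu(n)=30$, all thirty points $\rho_\gamma$ are equivalent to points with $y\ge1.19$. The argument of Lemma \ref{23} then gives $\log\|\Phi_{29}\|\le\log|\Phi_{29}(0,0)|+60/77$. By \eqref{primes}, this is less than $\psi(6\Lambda_{29}+12.33)$.
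\end{proof}

\begin{proof}[Proof of Theorem \ref{heckethm}]
As in \cite{Sil,BGP}, we compare the heights place by place. Let $K$ be a number field containing $j_E$ and all the $j_{E/C}$, which are the roots of $\Phi_N(X,j_E)$. Since $\Phi_N$ has integer coefficients and is monic of degree $\psi$ in each variable, Gauss's lemma gives
\[
\sum_C\log^+|j_{E/C}|_v=\psi\log^+|j_E|_v
\]
at each finite place $v$. The left side in Theorem \ref{heckethm} is therefore
\[
\frac1{[K:\BQ]}\sum_{\sigma:K\hookrightarrow\BC}\Big(\log^+|\sigma(j_E)|-\frac{m_N(\sigma(j_E))}\psi\Big).
\]
Proposition \ref{mahler} gives both the inequality and the case of equality.
\end{proof}

\end{document}
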